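\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\VAPS}{\mathrm{VAPS}_{\mathrm G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{corollary}[lemma]{\bf Corollary}
\newtheorem{question}[lemma]{\bf Question}
\newtheorem{definition}[lemma]{\bf Definition}
\newtheorem{remark}[lemma]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[Dimension of VAPS to quadric powers]{The dimension of the variety of apolar schemes to powers of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a quadratic form of rank $n+1$. G.~Kapustka, M.~Kapustka and Ranestad asked for the dimension of the variety of shortest apolar schemes to $q^r$, and conjectured that for $r\ge 2$ it is, with four exceptions, a quadric of dimension $n-1$. We show that for fixed $r$ the dimension is asymptotic to an explicit multiple of $n^{2r+1}$, the constant being given by Kleitman's isodiametric theorem. For fixed $r\geq 2$ there are at least $r^{n^2/2-O(n\log n)}$ irreducible components. For fixed $n\geq 3$ the dimension has order $r^{n-2}$, and for $n=2$, $r\geq 3$ the variety is the tangent developable of a rational normal curve. The conjecture fails in every case.
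\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $f$ be a complex form in $n+1$ variables, let $T$ be the ring of differential operators with constant coefficients in these variables, and let $f^\perp\subset T$ be the annihilator of $f$. A finite scheme $\Gamma\subset\PP^n=\operatorname{Proj}T$ is \emph{apolar} to $f$ when $I_\Gamma\subset f^\perp$. The reduced apolar schemes describe the ways of writing $f$ as a sum of powers of linear forms.

Throughout, $n\geq 2$, $r\geq 1$ and $f=q^r$, where $q$ is a quadratic form of rank $n+1$. By \cite[Proposition 1.1]{KKR}, the shortest apolar schemes to $q^r$ have length
$$N=N(n,r)=\binom{n+r}{n},$$
and they all have the Hilbert function of $N$ general points. Each of them therefore determines a point $[I_{\Gamma,r+1}]$ in a fixed Grassmannian ${\rm G}$ of subspaces of $(q^r)^\perp_{r+1}$. We study the closure of the set of these points,
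$$V(n,r):=\VAPS(q^r,N(n,r))\subset{\rm G},$$
with its reduced structure. The following cases have been described.
\begin{itemize}
\item $V(2,1)$ is the Fano threefold of index two and degree five, and $V(2,2)$ is the Mukai--Umemura threefold \cite{Mu,MU}.
\item $V(2,3)$ is a tangent developable surface of degree $38$, and $V(3,2)$ is a fivefold with three components \cite[Theorems 1.4 and 1.5]{KKR}.
\item $V(n,1)$ contains the variety of polar simplices of Ranestad and Schreyer \cite{RS}. It is irreducible if and only if $n\le 12$ \cite{JRS}.
\end{itemize}

For all $(n,r)$, G.~Kapustka, M.~Kapustka and Ranestad construct a local apolar scheme $\Gamma_0$ of length $N$, the tautological scheme. Its orbit under $SO(n+1)$ is a copy of the inverse quadric $Q^{-1}\subset \PP^n$. They ask for the dimension of $V(n,r)$ \cite[Question 2.2]{KKR}. They conjecture that $V(n,r)$ equals this orbit, and so has dimension $n-1$, whenever $r\geq 2$ and $(n,r)\neq(2,2),(2,3),(3,2),(4,2)$ \cite[Conjecture 2.3]{KKR}.

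Our main result answers the question asymptotically, for every exponent. Put
$$
\kappa_r=\sum_{i=0}^{s}\binom{2r+1}{i}\quad\text{if } r=2s+1,\qquad\quad
\kappa_r=2\sum_{i=0}^{s}\binom{2r}{i}\quad\text{if } r=2s+2 .
$$
The first values are $1,2,8,18,67$.

\begin{theorem}\label{main}
Fix $r\geq 1$. As $n\to\infty$,
$$\dim V(n,r)=\frac{\kappa_r}{(2r+1)!}\left(\frac n2\right)^{2r+1}+O\big(n^{2r+\frac12}\big).$$
\end{theorem}

The leading terms for $q$, $q^2$ and $q^3$ are $n^3/48$, $n^5/1920$ and $n^7/80640$. The smoothable component of the Hilbert scheme has dimension only $nN=O(n^{r+1})$. So for large $n$ the general scheme in a component of $V(n,r)$ of maximal dimension is not smoothable.

The variety is also very far from being irreducible.

\begin{theorem}\label{components}
For all $n\geq 2$ and $r\geq 1$, the variety $V(n,r)$ is strictly larger than the orbit of $\Gamma_0$. It has at least
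$$r^{\binom{n-1}{2}}\big/\big(2N(n,r)\big)^{n-1}$$
irreducible components. For fixed $r\geq 2$ this number is $r^{n^2/2-O(n\log n)}$.
\end{theorem}

Thus \cite[Conjecture 2.3]{KKR} fails for every pair $(n,r)$ in its range. When the number of variables is fixed we find the order of growth of the dimension, and for ternary quadrics we find the variety itself.

\begin{theorem}\label{fixedn}
For $n\geq 3$ and $r\geq 1$,
$$\binom{\lfloor\frac{r-1}{2}\rfloor+n-2}{n-2}\;\leq\;\dim V(n,r)\;\leq\;\binom{2r+n-1}{n-2}+2r(n-1)+1 .$$
In particular, for fixed $n\geq3$ the dimension has order $r^{n-2}$ as $r\to\infty$.
\end{theorem}

\begin{theorem}\label{ternary}
For every $r\geq 3$, the variety $V(2,r)$ in its Pl\"ucker embedding is the tangent developable of a rational normal curve of degree $(r+1)(r+2)$.
\end{theorem}

The case $r=3$ of the last theorem is \cite[Theorem 1.4]{KKR}, where it is proved with a computer. We do not determine the exact dimension for individual pairs with $n\geq 3$, nor a leading constant in Theorem \ref{fixedn}.

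As in \cite{RS} and \cite{KKR}, we work in the affine chart of schemes that avoid a tangent hyperplane to $Q^{-1}$, and contract this chart to $\Gamma_0$. We obtain its equations for all $(n,r)$ from the flat extension technique for moment matrices \cite{CF,LM}, which is also familiar from Gaussian cubature \cite{La}. They are of order $n^{2r+2}$ quadratic equations in of order $n^{2r+1}$ unknowns. The lower bound in Theorem \ref{main} comes from linear spaces of solutions. For $r=1$ these give the Gorenstein algebras of socle degree three that are used in \cite[Section 2]{RS}.

For the upper bound we use that there are many more equations than unknowns. This forces the quadratic part of almost all the equations to vanish on the tangent space at a general point of any component. We degenerate this tangent space by a maximal torus. The result is a problem on subsets of the discrete cube, which is solved by Kleitman's theorem \cite{Kl}. The closest earlier statement of this type that we know is Poonen's asymptotic formula for the dimension of the moduli space of commutative algebras \cite{Po}, whose proof is different.

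Section \ref{chart} gives the equations. We solve them for ternary quadrics in Section \ref{secternary}. Section \ref{secpoints} treats reduced points of apolar schemes and proves Theorem \ref{components}. Theorems \ref{fixedn} and \ref{main} are proved in Sections \ref{secfixedn} and \ref{secmain}.

\section{Equations for an affine chart}\label{chart}

\subsection{The inverse catalecticant}
Set $m=n-1$ and $k=\lfloor m/2\rfloor$. We write $T=\CC[w,y,z]$, where $y$ stands for the $m$ variables $y_{\pm1},\dots,y_{\pm k}$, together with $y_0$ if $m$ is odd. We choose these coordinates so that the inverse quadric $Q^{-1}$ is defined by
$$q^{-1}=2wz+\sum_i y_iy_{-i}.$$
Let $\langle\ ,\ \rangle$ be the symmetric bilinear form on $\CC^{n+1}$ with $\langle\eta,\eta\rangle=q^{-1}(\eta)$. We use the same notation for its restriction to $\CC^m=\{w=z=0\}$. The hyperplanes $\{w=0\}$ and $\{z=0\}$ are tangent to $Q^{-1}$, the second one at $p=(1:0:0)$.

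Define $\lambda\colon T_{2r}\to\CC$ by $\lambda(h)=h(q^r)$. A scheme $\Gamma$ is apolar to $q^r$ if and only if $\lambda$ vanishes on $I_{\Gamma,2r}$. Up to a scalar, $T_{2r}$ has a unique $O(n+1)$-invariant functional. So $\lambda$ is a nonzero multiple of integration over the unit sphere $S^n$ in a Euclidean real form of $\CC^{n+1}$. This has two standard consequences. The pairing $\lambda(ff')$ on $T_r$ is nondegenerate. The space $(q^r)^\perp_{r+1}$, being the orthogonal complement of $T_{r-1}$ on the sphere, consists of the harmonic forms, that is, the forms killed by
\begin{equation}\label{laplace}
2\partial_w\partial_z+\Delta,\qquad \Delta=\sum_i\partial_{y_i}\partial_{y_{-i}} .
\end{equation}

Let $K\in T_r\otimes T_r$ be the inverse of the pairing on $T_r$. For $a,b\in T_r^*$ we write $K(a)\in T_r$ for the form with $\lambda(K(a)f)=a(f)$ for all $f\in T_r$, and
$$K(a,b)=\lambda(K(a)K(b))=b(K(a)).$$
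Taking for $a$ and $b$ the evaluations at $\eta,\eta'\in\CC^{n+1}$ gives a polynomial $K(\eta,\eta')$ of bidegree $(r,r)$. The next lemma is classical, cf.~\cite{DGS}.

\begin{lemma}\label{kernel}
There are constants $c_j$ such that
\begin{equation}\label{K}
K(\eta,\eta')=\sum_{0\le j\le r/2} c_j\,\langle\eta,\eta'\rangle^{r-2j}\,\langle\eta,\eta\rangle^j\langle\eta',\eta'\rangle^j .
\end{equation}
The polynomial $P(t)=\sum_j c_jt^{r-2j}$ has degree $r$, and has $r$ distinct roots in $(-1,1)$. In particular $c_0\neq0$ and $P(1)\neq0$.
\end{lemma}
\begin{proof}
The shape of $K$ follows from its invariance under $O(n+1)$. Fix $\eta\in S^n$ and let $h(t)$ have degree at most $r-2$ and the parity of $r$. With $t=\langle\eta,\eta'\rangle$, the function $(1-t^2)h(t)$ of $\eta'\in S^n$ is the restriction of a form of degree $r$ that vanishes at $\eta$. Pairing it with $K(\eta,\cdot)$ gives
$$\int_{-1}^1P(t)h(t)(1-t^2)^{n/2}\,dt=0 .$$
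The integral also vanishes when $h$ has the other parity. So the nonzero polynomial $P$ is orthogonal to all polynomials of degree less than $r$. It is therefore a multiple of the $r$-th orthogonal polynomial for a positive weight on $(-1,1)$.
\end{proof}

Setting $w=0$ in both arguments of $K$ gives a polynomial that does not involve $z$. We denote it by $K_0$. It is given by formula \eqref{K} on $\CC^m\times\CC^m$.

\subsection{The chart}
We now set $w=1$. Let $R=\CC[y,z]$ and $Y=\CC[y]$, with homogeneous parts $R_d$ and $Y_d$. We identify $T_d$ with $R_{\le d}$, so that $\lambda$ is a functional on $R_{\leq 2r}$.

For $g\in R_{2r+1}^*$, let $\lambda_g$ be the functional on $R_{\le 2r+1}$ that equals $\lambda$ on $R_{\leq 2r}$ and $g$ on $R_{2r+1}$. For $u,v\in R_{r+1}$ put
$$\nu_g(u)=K\big(\lambda_g(u\,\cdot)\big)\in R_{\le r},\qquad \Phi_g(u,v)=\lambda\big(\nu_g(u)\nu_g(v)\big).$$

\begin{definition}
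A symmetric bilinear form on $R_{r+1}$ is \emph{Hankel} if it has the form $(u,v)\mapsto h(uv)$ with $h\in R_{2r+2}^*$. We set
$$U=\{g\in R_{2r+1}^*\;:\;\Phi_g\text{ is Hankel}\}.$$
\end{definition}

\begin{proposition}\label{U}
For $g\in U$, the polynomials $u-\nu_g(u)$, $u\in R_{r+1}$, generate the ideal of a scheme $\Gamma_g\subset\{w\ne0\}$ of length $N$ apolar to $q^r$. Every apolar scheme of length $N$ in $\{w\ne0\}$ arises in this way. The map $g\mapsto[I_{\Gamma_g,r+1}]$ is an isomorphism of $U$ onto a dense open subset of $V(n,r)$.
\end{proposition}
\begin{proof}
Let $I\subset R$ be the ideal of an apolar scheme of length $N$. No form of degree $r$ is apolar to $q^r$, so $R=R_{\le r}\oplus I$. Since $\lambda$ vanishes on $I\cap R_{\le 2r}$, it extends to a functional $\tilde\lambda$ on $R$ that vanishes on $I$. Let $g$ be the restriction of $\tilde\lambda$ to $R_{2r+1}$. Then $\nu_g(u)$ is the representative of $u$ modulo $I$ in $R_{\leq r}$. Hence the $u-\nu_g(u)$ generate $I$, and $\Phi_g(u,v)=\tilde\lambda(uv)$ is Hankel.

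Conversely, let $g\in U$. For each variable $x$ of $R$, define an operator $X_x$ on $R_{\le r}$ by
$$\lambda(X_xf\cdot f')=\lambda_g(xff'),\qquad f,f'\in R_{\le r}.$$
It is self-adjoint. We have $X_xf=xf$ if $\deg f<r$, and $X_xf=\nu_g(xf)$ if $f\in R_r$. For two variables $x,x'$ consider
$$\lambda(X_xX_{x'}f\cdot f')=\lambda(X_{x'}f\cdot X_xf').$$
This equals $\lambda_g(xx'ff')$ if $f$ or $f'$ has degree less than $r$, and it equals $\Phi_g(x'f,xf')$ if $f,f'\in R_r$. In both cases it is symmetric in $x$ and $x'$, so the operators commute.

Thus $I=\{h\in R: h(X)1=0\}$ is an ideal. We have $h(X)1=h$ for $h\in R_{\le r}$, and $u(X)1=\nu_g(u)$ for $u\in R_{r+1}$. So $R=R_{\le r}\oplus I$, and $I$ is generated by the $u-\nu_g(u)$. By self-adjointness, $\lambda((ff')(X)1)=\lambda(ff')$ for $f,f'\in R_{\le r}$. These products span $R_{\le 2r}$, so $\lambda$ vanishes on $I\cap R_{\le 2r}$ and the scheme is apolar.

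The subspaces of $T_{r+1}$ complementary to $wT_r$ form an affine chart of a Grassmannian, and in this chart $I_{\Gamma_g,r+1}$ is the graph of $-\nu_g$. The map $g\mapsto\nu_g$ is affine linear, and it is injective because $\lambda(\nu_g(u)f)=g(uf)$ for $f\in R_r$. So $U$ is embedded as a closed subset of the chart. Finally, let $\Gamma$ be any apolar scheme of length $N$. A general tangent hyperplane to $Q^{-1}$ misses $\Gamma$, so a general $SO(n+1)$-translate of $\Gamma$ belongs to $U$. Hence $\Gamma$ lies in the closure of $U$, and this closure is $V(n,r)$.
\end{proof}

\subsection{The linear and the quadratic part}
Give the $y_i$ weight $1$ and $z$ weight $2$. The subgroup $(w,y,z)\mapsto(t^{-1}w,y,tz)$ of $SO(n+1)$ multiplies a monomial of weight $e$ in $T_d$ by $t^{e-d}$. Therefore $\lambda$ vanishes on the monomials of weight different from $2r$. Moreover, if a functional $a$ is supported in weight $e$, then $K(a)$ has weight $2r-e$.

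All monomials in $R_{2r+1}$ have weight greater than $2r$. So this subgroup contracts $U$ to the origin, and \emph{every component of $U$ contains $0$}. The origin is the only fixed point. The corresponding scheme $\Gamma_0$ is the tautological scheme of \cite{KKR} at $p$, since the latter is weighted homogeneous.

Define a linear map $\pi\colon R_{r+1}\to R_r$ by
\begin{equation}\label{pi}
\pi(z^af)=\frac{z^{a+1}\Delta f}{2(a+1)},\qquad f\in Y_{r+1-a}.
\end{equation}

\begin{lemma}\label{equations}
We have $\Phi_g=L(g)+B(g,g)$, where
\begin{align*}
L(g)(u,v)&=g\big(\pi(u)v+u\pi(v)\big),\\
B(g,g')(u,v)&=\tfrac12K_0\big(g(u\,\cdot),g'(v\,\cdot)\big)+\tfrac12K_0\big(g'(u\,\cdot),g(v\,\cdot)\big).
\end{align*}
\end{lemma}
\begin{proof}
Let $b_u$ be the functional on $R_{\leq r}$ that equals $g(u\,\cdot)$ on $R_r$ and vanishes in lower degrees. Then
\begin{equation}\label{nu}
\nu_g(u)=\nu_0(u)+K(b_u).
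\end{equation}
The map $\nu_0$ preserves weights. So all monomials of $\nu_0(u)$ have weight at least $r+1$, and $\Phi_0=0$. These monomials have degree at most $r$, so $\nu_0(u)$ is divisible by $z$.

Let $u_1$ be the part of degree $r$ of $\nu_0(u)$. The homogenization $u-wu_1-w^2(\cdots)$ of $u-\nu_0(u)$ lies in $I_{\Gamma_0}$, and so it is harmonic. Applying \eqref{laplace} and setting $w=0$ gives $\Delta u=2\partial_zu_1$. As $z$ divides $u_1$, we get $u_1=\pi(u)$. Now
$$\lambda\big(\nu_0(u)K(b_v)\big)=b_v(\nu_0(u))=g(\pi(u)v),$$
while $K(b_u,b_v)$ involves only the part $K_0$ of $K$ that lies in $R_r\otimes R_r$.
\end{proof}

We regard $Y_{2r+1}^*$ as the subspace of $R_{2r+1}^*$ of functionals that vanish on the multiples of $z$. By \eqref{pi}, $L$ is zero on this subspace. Hence
\begin{equation}\label{zfree}
U\cap Y_{2r+1}^*=\{g\in Y_{2r+1}^*\;:\;B(g,g)\text{ is Hankel}\}.
\end{equation}
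For a monomial $\mu\in Y_d$, let $e_\mu\in Y_d^*$ be the coefficient of $\mu$. Let $\delta(\mu)\in\ZZ^k$ be the vector whose $i$-th entry is the exponent of $y_i$ in $\mu$ minus the exponent of $y_{-i}$. This is the character of $\mu$ for the torus $\TT=(\CC^*)^k$ that acts by $y_{\pm i}\mapsto t_i^{\pm1}y_{\pm i}$. This torus fixes $K_0$.

\section{Powers of a ternary quadric}\label{secternary}

Let $n=2$, so that there is a single variable $y$. Put $g_j=g(z^jy^{2r+1-j})$, and $u_a=z^ay^{r+1-a}$ for $0\le a\le r+1$. Lemma \ref{equations} becomes
\begin{equation}\label{tern}
\Phi_g(u_a,u_b)=(\gamma_a+\gamma_b)\,g_{a+b+1}+P(1)\,g_ag_b,
\end{equation}
where
$$\gamma_a=\frac{(r+1-a)(r-a)}{2(a+1)}=\frac{(r+1)(r+2)}{2(a+1)}+\frac a2-r-1 .$$
The first term of \eqref{tern} is absent when $a+b>2r$. The point $g$ lies in $U$ if and only if \eqref{tern} depends only on $a+b$. These equations are homogeneous when $g_j$ has weight $j+1$.

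\begin{lemma}\label{hypersurface}
For $r\geq 3$, the coordinates $g_0,g_1,g_2$ embed $U$ as a closed subset of a surface $\{F=0\}\subset\CC^3$, where $F$ is monic of degree two in $g_2$.
\end{lemma}
\begin{proof}
For $2\le s\le 2r$ there are at least two unordered pairs $\{a,b\}$ with $a+b=s$. Distinct pairs have distinct values of $(a+1)(b+1)$, and hence of $\gamma_a+\gamma_b$. Comparing two pairs therefore expresses $g_{s+1}$ as a combination of products $g_ag_b$ with $a+b=s$. By induction, all $g_j$ are given on $U$ by weighted homogeneous polynomials in $g_0,g_1,g_2$.

For $s=4$ there are three pairs, since $r\geq 3$. We use $\{0,4\}$ and $\{1,3\}$ to express $g_5$, so that the polynomial for $g_5$ vanishes when $g_0=g_1=0$. After substitution,
$$F=P(1)^{-1}\big(\Phi_g(u_2,u_2)-\Phi_g(u_1,u_3)\big)$$
is a polynomial of weight six in $g_0,g_1,g_2$. It vanishes on $U$, and $F(0,0,g_2)=g_2^2$.
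\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
The harmonic forms of degree $r+1$ are an irreducible representation of $SO(3)$. It has a basis $h_{-r-1},\dots,h_{r+1}$, where $h_i$ has weight $r+1+i$. The space $I_{\Gamma_0,r+1}$ is spanned by the $u_a-\nu_0(u_a)$, hence by $h_0,\dots,h_{r+1}$. So its Pl\"ucker vector $h_0\wedge\dots\wedge h_{r+1}$ is a highest weight vector, and its orbit is a rational normal curve of degree
$$2(0+1+\dots+(r+1))=(r+1)(r+2).$$
The tangent line at $\Gamma_0$ joins this vector to $h_{-1}\wedge h_1\wedge\dots\wedge h_{r+1}$.

By \eqref{tern}, $U$ contains all points $g=(g_0,0,\dots,0)$. For these, \eqref{nu} shows that only the generator $u_0-\nu_g(u_0)$ depends on $g_0$. It changes by $g_0$ times a nonzero harmonic form of weight $r$, that is, by a multiple of $h_{-1}$. So $V(2,r)$ contains the tangent line, and by symmetry it contains the whole tangent developable $D$.

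The surface $D\cap U$ is thus an irreducible component of $\{F=0\}$. It is singular at $0$, because $D$ has a cuspidal edge along the curve. If $F$ were reducible, each component of $\{F=0\}$ would be the graph of a polynomial in $g_0,g_1$, and would be smooth. Hence $F$ is irreducible and $U=D\cap U$. The theorem follows by taking closures.
\end{proof}

\begin{remark}
For $r=1,2$ no sum $a+b$ comes from three pairs, and the same equations give $U\cong\CC^3$. This recovers the fact that the two Fano threefolds $V(2,1)$ and $V(2,2)$ are compactifications of $\CC^3$.
\end{remark}

\section{Reduced points and irreducible components}\label{secpoints}

We return to arbitrary $n\geq2$. The following lemma is the polarity used for quaternary quartics in \cite[Section 4.2]{KKR}. For reduced schemes it is the familiar restriction on the angles in a tight design or a tight decomposition, cf.~\cite{DGS,Fl}.

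\begin{lemma}\label{conjugate}
Let $g\in U$. Distinct points $\eta,\eta'$ of $\Gamma_g$ satisfy $K(\eta,\eta')=0$, and $\Gamma_g$ is reduced at each of its points outside $Q^{-1}$.
\end{lemma}
\begin{proof}
Let $A$ be the coordinate ring of $\Gamma_g$, with the functional $\tilde\lambda$ from the proof of Proposition \ref{U}. The pairing $\tilde\lambda(ff')$ on $A\cong R_{\le r}$ is nondegenerate. The element $\sigma=K(\eta,\cdot)$ satisfies $\tilde\lambda(\sigma f)=f(\eta)$ for all $f\in A$. So it is annihilated by the maximal ideal of $\eta$, and in particular it vanishes at $\eta'$. If $\eta\notin Q^{-1}$, then $\sigma(\eta)=P(1)\langle\eta,\eta\rangle^r\neq0$. In this case the maximal ideal of the local ring at $\eta$ annihilates a unit, and is zero.
\end{proof}

Inside a tangent hyperplane to $Q^{-1}$, this necessary condition is sufficient.

\begin{proposition}\label{extend}
Let $\xi_1,\dots,\xi_s\in\CC^m$ satisfy $\langle\xi_i,\xi_i\rangle=1$ and $P(\langle\xi_i,\xi_j\rangle)=0$ for $i\neq j$. Then there is a $g\in U$ such that $\Gamma_g$ contains all the points $(1:\xi_i:0)$.
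\end{proposition}
\begin{proof}
For $h\in R$ write $h(\xi)$ for the value at $y=\xi$, $z=0$. Define $g\in Y_{2r+1}^*$ by $g(h)=P(1)^{-1}\sum_ih(\xi_i)$. Then
$$B(g,g)(u,v)=P(1)^{-2}\sum_{i,j}u(\xi_i)v(\xi_j)P(\langle\xi_i,\xi_j\rangle)=P(1)^{-1}\sum_i(uv)(\xi_i),$$
so $g\in U$ by \eqref{zfree}.

In \eqref{nu}, the term $\nu_0(u)$ vanishes on $\{z=0\}$. The functional $b_u$ is supported on $Y_r$, so $K(b_u)$ has weight $r$. Its restriction to $\{z=0\}$ is therefore its part of degree $r$, which is computed by $K_0$. Hence
$$\nu_g(u)(\xi_j)=P(1)^{-1}\sum_iu(\xi_i)P(\langle\xi_i,\xi_j\rangle)=u(\xi_j),$$
and all generators of the ideal of $\Gamma_g$ vanish at $(1:\xi_j:0)$.
\end{proof}

\begin{remark}
For $r=2$ the polynomial $P$ is proportional to $(n+3)t^2-1$. So every system of equiangular lines in $\mathbb R^{n-1}$ with angle $\arccos(1/\sqrt{n+3})$ occurs among the reduced points of a shortest apolar scheme to $q^2$.
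\end{remark}

\begin{proof}[Proof of Theorem \ref{components}]
Proposition \ref{extend} with $s=1$ gives an apolar scheme with a point outside $Q^{-1}$. It is not a translate of $\Gamma_0$, which proves the first statement.

Let $\mathcal M$ be the set of symmetric $(m\times m)$-matrices with ones on the diagonal and roots of $P$ in all other positions. By Lemma \ref{kernel} it has $r^{\binom m2}$ elements. For an irreducible component $W$ of $U$, let $\widetilde W$ be the variety of tuples $(g,\eta_1,\dots,\eta_m)$ such that $g\in W$, the vectors $\eta_i\in\CC^{n+1}$ satisfy $\langle\eta_i,\eta_i\rangle=1$, and the $[\eta_i]$ are distinct points of $\Gamma_g$.

The family of the schemes $\Gamma_g$ is finite and flat over $W$, and by Lemma \ref{conjugate} it is \'etale outside $Q^{-1}$. The choice of a unit vector over a point outside $Q^{-1}$ is an \'etale double cover. Hence $\widetilde W\to W$ is \'etale, with at most $(2N)^m$ points in each fibre. Every connected component of $\widetilde W$ has open image and so meets the general fibre. Thus $\widetilde W$ has at most $(2N)^m$ connected components. By Lemma \ref{conjugate} the Gram matrix $(\langle\eta_i,\eta_j\rangle)$ lies in the finite set $\mathcal M$. It is therefore locally constant, and takes at most $(2N)^m$ values on $\widetilde W$.

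On the other hand, every complex symmetric $(m\times m)$-matrix is the Gram matrix of some vectors $\xi_1,\dots,\xi_m\in\CC^m$. For a matrix in $\mathcal M$ these vectors are distinct, as $P(1)\ne0$. By Proposition \ref{extend}, every element of $\mathcal M$ then occurs on some $\widetilde W$. So $U$ has at least $r^{\binom m2}/(2N)^m$ components, and by Proposition \ref{U} so does $V(n,r)$.
\end{proof}

\section{The dimension for a fixed number of variables}\label{secfixedn}

Here $n\geq 3$, so $k\geq1$. We begin with the linear part of the equations.

\begin{lemma}\label{tangent}
Suppose that $L(g)$ is Hankel. Then $g(z^j\mu)=0$ whenever $j\geq 1$ and the monomial $\mu\in Y_{2r+1-j}$ involves two distinct variables.
\end{lemma}
\begin{proof}
Since $\mu$ has degree at least two, we can write $j=a+b+1$ with $0\le a,b\le r-1$. For $f\in Y_{r+1-a}$ and $f'\in Y_{r+1-b}$ we have
$$2L(g)(z^af,z^bf')=g\left(z^j\Big(\frac{f'\Delta f}{a+1}+\frac{f\Delta f'}{b+1}\Big)\right).$$
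Factor $\mu=\varphi\varphi'$ into monomials of degrees $r-a$ and $r-b$. For $1\le i\le k$, the pairs $(f,f')=(y_i\varphi,y_{-i}\varphi')$ and $(y_{-i}\varphi,y_i\varphi')$ have the same product, so they give the same value. Subtracting, and using $\Delta(y_{\pm i}\varphi)=y_{\pm i}\Delta\varphi+2\partial_{y_{\mp i}}\varphi$, we obtain
$$\left(\frac{\delta(\varphi)}{a+1}-\frac{\delta(\varphi')}{b+1}\right)g(z^j\mu)=0 .$$
Choose the factorization so that $x$ divides $\varphi$ and $x'$ divides $\varphi'$, for distinct variables $x,x'$. Exchanging these two factors changes the vector in brackets by a positive multiple of $\delta(x')-\delta(x)\neq0$. So the vector is nonzero for one of the two factorizations, and $g(z^j\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixedn}]
Every component of $U$ contains $0$. So $\dim U$ is at most the dimension of the space of those $g$ for which $L(g)$ is Hankel. By Lemma \ref{tangent}, such a $g$ is determined by its values on $Y_{2r+1}$, on the monomials $z^jy_i^{2r+1-j}$ with $1\le j\le 2r$, and on $z^{2r+1}$. This gives the upper bound.

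For the lower bound, take the monomials $\mu\in Y_{2r+1}$ of degree at most $\lfloor(r-1)/2\rfloor$ in the variables other than $y_1$. If $\varphi$ is a divisor of degree $r$ of such a monomial, then the first entry of $\delta(\varphi)$ is positive. Since $K_0$ is $\TT$-invariant, $K_0(e_\varphi,e_{\varphi'})=0$ for any two such divisors. So $B$ vanishes on the span of the $e_\mu$, and this span lies in $U$ by \eqref{zfree}. Its dimension is the stated binomial coefficient.
\end{proof}

\begin{question}
For fixed $n\geq4$, does $\dim V(n,r)/r^{n-2}$ converge as $r\to\infty$, and to what limit?
\end{question}

\section{The dimension for a fixed exponent}\label{secmain}

In this section $r$ is fixed, and all implied constants depend only on $r$.

\subsection{Signed sets}
A \emph{signed set} is a subset $A\subset\{\pm1,\dots,\pm k\}$ with $A\cap(-A)=\emptyset$. Its \emph{support} is $\{|i|:i\in A\}$. We put $y_A=\prod_{i\in A}y_i$ and $e_A=e_{y_A}$.

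The monomial $y_A$ does not occur in any multiple of $\sum_iy_iy_{-i}$. So for signed $r$-sets $C,C'$ only the term $j=0$ of \eqref{K} contributes to $K_0(e_C,e_{C'})$. This value is therefore $r!\,c_0$ if $C'=-C$, and zero otherwise. Next, let $A$ be a signed $(2r+1)$-set and $u\in R_{r+1}$ a monomial. Then $e_A(u\,\cdot)=e_C$ if $u=y_{A\setminus C}$ for an $r$-subset $C\subset A$, and $e_A(u\,\cdot)=0$ otherwise. For signed $(2r+1)$-sets $A,A'$ we conclude that
\begin{equation}\label{B}
B(e_A,e_{A'})=\frac{r!\,c_0}{2}\sum_{\substack{C\subset A\cap(-A')\\ |C|=r}}\big(e_{A\setminus C}\otimes e_{A'\setminus(-C)}+e_{A'\setminus(-C)}\otimes e_{A\setminus C}\big).
\end{equation}

\begin{definition}
A family $\F$ of signed $(2r+1)$-sets is \emph{isotropic} if $|A\cap(-A')|<r$ for all $A,A'\in\F$.
\end{definition}

The largest isotropic families are found with the following theorem.

\begin{theorem}[Kleitman \cite{Kl}]\label{kleitman}
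Let $0\le d<\ell$, and let $X\subset\{\pm1\}^\ell$ be a set in which any two vectors differ in at most $d$ coordinates. Then
$$|X|\le\sum_{i=0}^s\binom{\ell}{i}\quad\text{if } d=2s,\qquad\quad |X|\le2\sum_{i=0}^s\binom{\ell-1}{i}\quad\text{if } d=2s+1 .$$
\end{theorem}

\begin{lemma}\label{extremal}
The largest size of an isotropic family is $\kappa_r\binom{k}{2r+1}$.
\end{lemma}
\begin{proof}
Two members of an isotropic family that have the same support differ in at most $r-1$ signs. By Theorem \ref{kleitman} with $\ell=2r+1$ and $d=r-1$, there are at most $\kappa_r$ members on each support.

For $r=2s+1$, take all signed $(2r+1)$-sets with at most $s$ negative elements. If $C$ is a signed $r$-set, then $C$ or $-C$ has more than $s$ negative elements. So this family is isotropic.

For $r=2s+2$, take all signed $(2r+1)$-sets that have at most $s$ negative elements once the element of largest absolute value is removed. Suppose that $C\subset A$ and $-C\subset A'$ for members $A,A'$, with $|C|=r$. Each of $C$ and $-C$ has at most $s+1$ negative elements, so each has exactly $s+1$. Then $C$ contains the element of $A$ of largest absolute value, and this element is negative. So the element of $C$ of largest absolute value is negative. The same holds for $-C$, which is a contradiction.

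In both cases the family has exactly $\kappa_r$ members on each support.
\end{proof}

\begin{corollary}\label{lower}
We have $\dim V(n,r)\geq\kappa_r\binom{k}{2r+1}$.
\end{corollary}
\begin{proof}
If $\F$ is isotropic, then by \eqref{B} the map $B$ vanishes on the span of the $e_A$, $A\in\F$. This span lies in $U$ by \eqref{zfree}.
\end{proof}

\subsection{Degenerating a tangent space}
We now show that no component of $U$ is substantially larger than these linear spaces. Let $\bar L$ and $\bar B$ denote $L$ and $B$ taken modulo Hankel forms, so that $U$ is the zero set of $\bar L(g)+\bar B(g,g)$. For a subspace $\Theta\subset R_{2r+1}^*$, we write $\bar B(\Theta,\Theta)$ for the linear span of the $\bar B(t,t')$ with $t,t'\in\Theta$.

\begin{lemma}\label{degenerate}
There is a $\TT$-stable subspace $\Theta\subset Y_{2r+1}^*$ with
$$\dim\Theta\geq\dim U-\dim R_{2r},\qquad \dim\bar B(\Theta,\Theta)\le\dim R_{2r+1}.$$
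\end{lemma}
\begin{proof}
Let $W$ be a component of $U$ of maximal dimension, with its reduced structure. Let $g$ be a smooth point of $W$, and $\Theta_1$ the tangent space to $W$ at $g$. For each $t\in\Theta_1$ there is an arc $g+\varepsilon t+\varepsilon^2t_2+\cdots$ in $W$. The coefficient of $\varepsilon^2$ in the equations of $U$ gives
$$\bar B(t,t)=-\bar L(t_2)-2\bar B(g,t_2).$$
By polarization, $\bar B(\Theta_1,\Theta_1)$ lies in the image of the single linear map $\bar L+2\bar B(g,\cdot)$ defined on $R_{2r+1}^*$. So it has dimension at most $\dim R_{2r+1}$.

The codimension of $Y_{2r+1}^*$ in $R^*_{2r+1}$ is $\dim R_{2r}$. Hence $\Theta_2=\Theta_1\cap Y_{2r+1}^*$ satisfies both inequalities. The subspaces of $Y_{2r+1}^*$ of dimension $\dim\Theta_2$ that satisfy the second inequality form a nonempty closed subset of a Grassmannian. This subset is $\TT$-stable, because $\TT$ preserves $K_0$ and the space of Hankel forms. By Borel's fixed point theorem it contains a fixed point $\Theta$.
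\end{proof}

Fix such a subspace $\Theta$, and let $\F$ be the family of signed $(2r+1)$-sets $A$ with $e_A\in\Theta$. For a signed $(2r+1)$-set $A$, the only monomial in $Y_{2r+1}$ with character $\delta(y_A)$ is $y_A$ itself. So $e_A$ spans an eigenspace of $\TT$. The number of all other monomials in $Y_{2r+1}$ is $O(n^{2r})$. Since $\Theta$ is the sum of its eigenspaces, we get
\begin{equation}\label{sizeF}
\dim U\le|\F|+O(n^{2r}).
\end{equation}
For a signed $r$-set $C$ put $\F_C=\{A\setminus C: C\subset A\in\F\}$.

\begin{lemma}\label{links}
For every signed $r$-set $C$,
$$\min\big(|\F_C|,|\F_{-C}|\big)=O\big(n^{r+\frac12}\big).$$
\end{lemma}
\begin{proof}
Let $E\in\F_C$ and $E'\in\F_{-C}$ have disjoint supports. The members $A=E\cup C$ and $A'=E'\cup(-C)$ of $\F$ then satisfy $A\cap(-A')=C$. By \eqref{B},
$$B(e_A,e_{A'})=\tfrac12\,r!\,c_0\,(e_E\otimes e_{E'}+e_{E'}\otimes e_E).$$
This form is nonzero on $(y_E,y_{E'})$. If we exchange one element of $E$ with one element of $E'$, we get a pair of monomials with the same product. The form vanishes on this pair, since $|E|=r+1\geq2$. So the form is not Hankel.

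Its class is thus a nonzero $\TT$-eigenvector in $\bar B(\Theta,\Theta)$, and its character determines the signed set $E\cup E'$. Eigenvectors with distinct characters are linearly independent. By Lemma \ref{degenerate}, the number of pairs $(E,E')\in\F_C\times\F_{-C}$ with disjoint supports is therefore at most
$$\binom{2r+2}{r+1}\dim R_{2r+1}=O(n^{2r+1}).$$
For a given $E$, only $O(n^r)$ signed $(r+1)$-sets have a support that meets the support of $E$. So the minimum $\rho$ in the statement satisfies $\rho^2\le O(n^r)\,\rho+O(n^{2r+1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From each pair $\{C,-C\}$ of signed $r$-sets choose one, say $C$, with $|\F_C|\le|\F_{-C}|$. Remove from $\F$ all members that contain one of the chosen sets. There are $O(n^r)$ pairs, so by Lemma \ref{links} we remove $O(n^{2r+\frac12})$ members. No two remaining members contain opposite $r$-sets, so the remaining family is isotropic. By \eqref{sizeF}, Lemma \ref{extremal} and Corollary \ref{lower},
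$$\kappa_r\binom{k}{2r+1}\;\le\;\dim V(n,r)=\dim U\;\le\;\kappa_r\binom{k}{2r+1}+O\big(n^{2r+\frac12}\big).$$
Since $k=n/2+O(1)$, this is the assertion of the theorem.
\end{proof}

\begin{thebibliography}{KKR}

\bibitem[CF]{CF}
R.~E. Curto and L.~A. Fialkow, \emph{Solution of the truncated complex moment problem for flat data}, Mem. Amer. Math. Soc. \textbf{119} (1996), no.~568.

\bibitem[DGS]{DGS}
P.~Delsarte, J.~M. Goethals and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[Fl]{Fl}
C.~Flavi, \emph{Decompositions of powers of quadrics}, arXiv:2411.03161.

\bibitem[JRS]{JRS}
J.~Jelisiejew, K.~Ranestad and F.-O. Schreyer, \emph{The variety of polar simplices II}, arXiv:2304.00533.

\bibitem[KKR]{KKR}
G.~Kapustka, M.~Kapustka and K.~Ranestad, \emph{Variety of apolar schemes to powers of quadrics}, arXiv:2409.13352.

\bibitem[Kl]{Kl}
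D.~J. Kleitman, \emph{On a combinatorial conjecture of Erd\H{o}s}, J. Combin. Theory \textbf{1} (1966), 209--214.

\bibitem[La]{La}
J.~B. Lasserre, \emph{Existence of Gaussian cubature formulas}, arXiv:1105.4448.

\bibitem[LM]{LM}
M.~Laurent and B.~Mourrain, \emph{A sparse flat extension theorem for moment matrices}, arXiv:0812.2563.

\bibitem[Mu]{Mu}
S.~Mukai, \emph{Fano 3-folds}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, Cambridge Univ. Press, 1992, 255--263.

\bibitem[MU]{MU}
S.~Mukai and H.~Umemura, \emph{Minimal rational threefolds}, in: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983, 490--518.

\bibitem[Po]{Po}
B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

\bibitem[RS]{RS}
K.~Ranestad and F.-O. Schreyer, \emph{The variety of polar simplices}, arXiv:1104.2728; see \cite{JRS} for corrections.

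\end{thebibliography}

\end{document}
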